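\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Exceptional sets of singular integrals]{Characterization of exceptional sets of the Hilbert transform and other singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42C10}
\keywords{Hilbert transform, singular integral, exceptional null set, divergent Walsh series}

\begin{abstract}
We describe exactly the sets on which the Hilbert transform of a real continuous function can diverge, boundedly or unboundedly. For every nonzero real homogeneous Calder\'on--Zygmund kernel in $\R^d$ that is Lipschitz on the sphere, the sets where the maximal singular integral of a complex continuous function is infinite are precisely the null $G_\delta$ sets. With real functions this fails for every such kernel when $d\ge2$. We also prove the Kahane--Katznelson divergence theorem for the Walsh system. In particular, two problems of Karagulyan are solved.
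\end{abstract}
\maketitle

\section{Introduction}
Every theorem on almost everywhere convergence raises the question of which null sets really occur as exceptions. Kahane and Katznelson \cite{KK} showed that the Fourier series of a continuous function may diverge at all points of any prescribed null set. Sometimes the answer is exact. The null $G_{\delta\sigma}$ sets are precisely the non-differentiability sets of Lipschitz functions on $\R$ (Zahorski \cite{Zah}), and also the sets where bounded analytic functions have no radial limit (Kolesnikov \cite{Kol}). Karagulyan obtained such characterizations for general operator sequences that have a localization property and are uniformly bounded on $L^\infty$; see \cite{Kar2} and the references there.

These general theorems do not cover the truncated Hilbert transforms
\[
H_\ep f(x)=\frac1\pi\int_{|t-x|>\ep}\frac{f(t)}{x-t}\,dt .
\]
For $f\in L^1(\R)$ put $H^*f=\sup_{\ep>0}|H_\ep f|$ and
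\begin{align*}
U(f)&=\{x:\,H^*f(x)=\infty\},\\
D(f)&=\{x:\,H_\ep f(x)\text{ has no finite limit as }\ep\to0\}.
\end{align*}

\begin{OldTheorem}[Karagulyan \cite{Kar}]\label{TA}
Every null set $e\subset\R$ lies in $U(\I_E)$ for some set $E$ of finite measure. If $e$ is closed, it also lies in $U(f)$ for some $f\in C(\R)\cap L^1(\R)$.
\end{OldTheorem}

Here $\I_E$ is the indicator of $E$. Problem 1 of \cite{Kar} asks whether closedness can be dropped. For monotone continuous functions the corresponding exceptional sets are the $G_\delta$ sets of logarithmic capacity zero (Danielyan and Totik \cite{DT}). Our first theorem prescribes both $U(f)$ and $D(f)$, and shows that continuity alone imposes no restriction on them. We write $C_0$ for the continuous functions vanishing at infinity.

\begin{theorem}\label{T1}
For sets $U,D\subset\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $U\subset D$, $U$ is a $G_\delta$ set, and $D$ is a null $G_{\delta\sigma}$ set.
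\item[(ii)] $U=U(f)$ and $D=D(f)$ for some $f\in L^1(\R)$.
\item[(iii)] $U=U(f)$ and $D=D(f)$ for some real $f\in C_0(\R)\cap L^1(\R)$ such that $H_\ep f(x)\to+\infty$ for all $x\in U$.
\end{enumerate}
\end{theorem}

Every null set lies in a null $G_\delta$ set, so the answer to that problem is positive. The inclusion $e\subset U(f)$ alone can also be extracted from the analytic construction in \cite{KK}; cf.\ \cite{Wol}. Theorem \ref{T1} adds control at every other point.

The proofs of Theorems \ref{TA} and \ref{T1} use special features of the Hilbert transform. Consider now
\[
T_\ep f(x)=\int_{|y|>\ep}K(y)f(x-y)\,dy,\qquad K(y)=\frac{\Omega(y/|y|)}{|y|^d},\qquad x\in\R^d,
\]
and $T^*f=\sup_{\ep>0}|T_\ep f|$. Throughout the paper $\Omega$ is a real Lipschitz function on the unit sphere, with mean zero and not identically zero. A single Riesz transform is an example.

\begin{theorem}\label{T2}
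A set $e\subset\R^d$ equals $\{x:\,T^*f(x)=\infty\}$ for some complex $f\in C_0(\R^d)\cap L^1(\R^d)$ if and only if it is a null $G_\delta$ set. One can then arrange that $|T_\ep f(x)|\to\infty$ for all $x\in e$.
\end{theorem}

Complex values cannot be avoided. For real functions both parts of Theorem \ref{TA} fail in higher dimensions, whatever the kernel.

\begin{theorem}\label{T3}
If $d\ge2$, there is a hyperplane $\Pi$, depending only on $K$, such that $T^*f$ is finite on a dense subset of $\Pi$ for every real $f\in L^1(\R^d)\cap L^\infty(\R^d)$.
\end{theorem}

In the proof of Theorem \ref{T2} we increase $|Tf|$ by small oscillating increments nearly perpendicular to $Tf$. This device comes from Nash's construction of $C^1$ isometric embeddings \cite{Nash}. A dyadic version of it settles Problem 2 of \cite{Kar}.

\begin{theorem}\label{T4}
For every null set $e\subset[0,1)$ there is a real continuous $1$-periodic function whose Walsh--Fourier partial sums are unbounded at each point of $e$.
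\end{theorem}

Divergence on an arbitrary null set was known for functions in $L^p$, $p<\infty$ (see \cite{HW}), and for bounded functions (Bugadze \cite{Bug}). For continuous functions it was known on compact null sets (Harris \cite{Har}).

We leave two questions unanswered.
\begin{problem}
Which sets are exactly of the form $U(\I_E)$?
\end{problem}
\begin{problem}
Does Theorem \ref{T2} hold for the Beurling transform, whose kernel is not real?
\end{problem}

\section{Intermediate results}
The letters $C,c$ denote positive constants depending only on $d$ and $\Omega$. We use the following standard facts (\cite{St}, ch.~2). The limit $Tf=\lim_{\ep\to0}T_\ep f$ exists a.e.\ for $f$ in $L^1$ or $L^2$, and $T^*$ is bounded on $L^2$. The Fourier multiplier $m$ of $T$ is nonconstant, homogeneous of degree zero and continuous off the origin. As $K$ is real, $m(-\nu)=\overline{m(\nu)}$.

We write $f_B$ for the mean of $f$ over $B$, and $M$ for the uncentered Hardy--Littlewood maximal operator. VMO is the closed subspace of BMO formed by the functions whose mean oscillation over balls tends to zero uniformly with the radius. Only the first two lemmas are needed for Theorem \ref{T1}.

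\begin{lemma}\label{L1}
If $f\in L^1\cap L^\infty$ and $B=B(x,\ep)$, then
\[
\frac1{|B|}\int_B|Tf(y)-T_\ep f(x)|\,dy\le C\|f\|_\infty .
\]
If $f$ is continuous at $x$, the left side tends to $0$ as $\ep\to0$.
\end{lemma}
\begin{proof}
Apply the $L^2$ bound to $f\I_{2B}$ and the smoothness of $K$ to the rest of $f$. This bounds the left side by $C\sum_{j\ge1}2^{-j}\|f\I_{2^jB}\|_\infty$. The first claim follows, and so does the second when $f(x)=0$. In general, subtract a smooth compactly supported function, for which the second claim is clear.
\end{proof}

\begin{lemma}\label{L2}
For every null $G_\delta$ set $e\subset\R^d$ there is a lower semicontinuous $\Phi:\R^d\to[0,\infty]$ in $L^1\cap\mathrm{VMO}$ such that $\Phi=\infty$ on $e$, while every $x\notin e$ is a Lebesgue point of $\Phi$ with $\Phi(x)<\infty$.
\end{lemma}
\begin{proof}
Let $G\supset e$ be open and of finite measure. We claim that for each closed ball $B\subset G$ and $\ep>0$ there is $\eta>0$ with this property: for every compact $F\subset B$ with $|F|<\eta$ there is a continuous $w$, compactly supported in $G$, such that
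\begin{equation}\label{blo}
w\ge\I_F,\qquad Mw\le w+\ep .
\end{equation}
Take a continuous $\psi$ supported in the $\eta$-neighborhood of $F$, with $\I_F\le\psi\le1$ and $\int\psi<\eta$. Then $M\psi$ is continuous, and $M((M\psi)^{1/2})\le C(M\psi)^{1/2}$ by the theorem of Coifman and Rochberg \cite{CR}. So $v=\max(1,\lambda(M\psi)^{1/2})$ satisfies $Mv\le Cv$. By Jensen's inequality, $w=\log v/\log\lambda$ satisfies \eqref{blo} for a large $\lambda=\lambda(\ep)$. It vanishes at distance more than $\eta+C(\lambda^2\eta)^{1/d}$ from $F$, which proves the claim. Note that \eqref{blo} gives $\|w\|_{\rm BMO}\le2\ep$.

A null set can be covered by a sequence of compact sets with measures below any prescribed positive numbers: cover it by closed cubes of small total measure and group these into finite blocks. Write $G$ as a countable union of closed balls $B$, and apply this remark and the claim to each $e\cap B$. We get continuous $w_n\ge0$, compactly supported in $G$, such that
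\[
Mw_n\le w_n+\ep_n,\qquad \sum_n\ep_n\le\ep,\qquad W=\sum_nw_n\ge1\ \text{ on }e .
\]
Since $MW\le\ep$ off $G$, the function $W$ is locally integrable. The series converges in BMO, so $W\in\mathrm{VMO}$. Thus $\phi=\min(1,W)$ is a lower semicontinuous VMO function with
\[
\I_e\le\phi\le\I_G,\qquad \|\phi\|_{\rm BMO}\le4\ep,\qquad M\phi\le\ep\ \text{ off }G .
\]
Every $x$ is a Lebesgue point of $\phi$. Indeed, if $W(x)=\infty$, then $\phi=1$ near $x$. Otherwise $\sum_{n>N}Mw_n(x)\to0$, so $x$ is a Lebesgue point of $W$.

Finally write $e=\bigcap G_j$ with decreasing open sets, $|G_j|\le2^{-j}$. Let $\phi_j$ correspond to $G_j$ and $\ep=2^{-j}$, and put $\Phi=\sum\phi_j$. The series converges in $L^1$ and in BMO. For $x\notin e$ it has finitely many nonzero terms, and $\sum_{j>N}M\phi_j(x)\to0$.
\end{proof}

All cubes below are half-open. A cube $Q$ has center $c_Q$ and side $\ell(Q)$, and $\lambda Q$ is its concentric dilate. For a family $\cQ$ we put $\lambda\cQ=\bigcup_{Q\in\cQ}\lambda Q$. The letters $\tau,\tau',\tau_n$ denote powers of $2$. Set
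\[
\omega_Q(x)=\Big(1+\frac{|x-c_Q|}{\ell(Q)}\Big)^{-d-1},\qquad
[E]_\tau=|E|+\sup_R\frac{|E\cap R|}{|R|},
\]
where $R$ runs over the dyadic cubes of side $\tau$.

\begin{lemma}\label{L3}
Let $e\subset\R^d$ be a null set and $0<\kappa_n\le1/2$. There are $1=\tau_1>\tau_2>\cdots$ and finite unions $F_n$ of dyadic cubes of side $\tau_{n+1}$ such that $[F_n]_{\tau_n}\le2\kappa_n$ and $e\subset\limsup F_n$.
\end{lemma}
\begin{proof}
Take dyadic cubes of small total measure that cover each point of $e$ infinitely often, and group them into finite blocks. This gives finite unions $A_n$ of dyadic cubes, with $e\subset\limsup A_n$ and measures so small that
\[
X=1+\sum_n\frac{n}{\kappa_1\cdots\kappa_n}\I_{A_n}
\]
satisfies $\|X-1\|_1\le1/2$. Choose $\tau_{n+1}<\tau_n$ so that $A_n$ is a union of dyadic cubes of side $\tau_{n+1}$. Let $X_n$ be obtained by averaging $X$ over the dyadic cubes of side $\tau_n$, and put $F_n=\{\kappa_nX_{n+1}>X_n\}$.

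By Chebyshev's inequality, $F_n$ has density at most $\kappa_n$ in each dyadic cube of side $\tau_n$. Also $X_{n+1}-1\ge1/(2\kappa_n)$ on $F_n$, so $|F_n|\le\kappa_n$. If $x$ lies in only finitely many $F_n$, then $\kappa_1\cdots\kappa_nX_{n+1}(x)$ is bounded. This quantity is at least $n$ on $A_n$, so $x\notin e$.
\end{proof}

\begin{lemma}\label{L4}
There is $C_0=C_0(d)>1$ with the following property. Let $0<\eta<1$ and $\tau'<\tau$. Let $E$ be a finite union of dyadic cubes of side $\tau'$ with $[E]_\tau\le\eta/C_0$. Then $E$ is covered by a finite family $\cQ$ of dyadic cubes with sides in $[\tau',\tau]$ such that
\begin{gather}
\sum_{Q\in\cQ}\omega_Q(x)\le C_0,\qquad x\in\R^d,\label{thin}\\
|9Q\cap E|\le\eta|Q|\quad(Q\in\cQ),\qquad [9\cQ]_\tau\le C_0\eta^{-1}[E]_\tau.\label{cov}
\end{gather}
\end{lemma}
\begin{proof}
Call a dyadic cube $Q$ heavy if $|9Q\cap E|>2^{-d}\eta|Q|$. If $C_0\ge18^d$, no cube of side $\tau$ is heavy. Let $A=A(d)$ be large. We select disjoint cubes, going through the sides $s=\tau,\tau/2,\dots,\tau'$. Let $\Sigma_s$ be the sum of $\omega_Q$ over the selected cubes of side greater than $s$. A dyadic cube $Q$ of side $s$, not contained in a cube selected earlier, is selected if it is heavy or if $\Sigma_s>A$ somewhere in $3Q$. The resulting family $\cQ$ covers $E$. The parent of a selected cube is not heavy, which gives the first bound in \eqref{cov}.

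Fix $x$. The cubes of any one size contribute at most $C$ to \eqref{thin}. So the sum is at most $A+C$ unless $\Sigma_s(x)>A$ for some $s$. For the largest such $s$ we have $\Sigma_s(x)\le A+C$, and after step $s$ all dyadic cubes $Q$ of side $s$ with $x\in3Q$ are covered. Hence the selected cubes of a side $s'<s$ are at distance at least $s$ from $x$, and together contribute at most $Cs'/s$. In all cases $\sum\omega_Q\le A+C$.

Let $v=1$, or $v=\omega_R$ with $\ell(R)=\tau$, and write $v(F)=\int_Fv$. For $\ell(Q)\le\tau$ the weight $v$ is comparable to a constant on $9Q$, and $\int\omega_Qv\le Cv(Q)$. On a selected cube that is not heavy we have $\sum\omega_Q\ge cA$. So these cubes have total weight at most $CA^{-1}\sum_{\cQ}v(Q)$. Fix $A$ with $CA^{-1}\le1/2$. A heavy cube satisfies $v(Q)\le C\eta^{-1}\int_E\omega_Qv$. Summing and using the bound for $\sum\omega_Q$, we get
\[
v(9\cQ)\le C\sum_{\cQ}v(Q)\le C\eta^{-1}v(E).
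\]
For any set $F$, $\sup_R|R|^{-1}\int_F\omega_R$ is comparable to $\sup_R|F\cap R|/|R|$. The second bound in \eqref{cov} follows.
\end{proof}

The next lemma is a truncated form of the iteration of Rubio de Francia \cite{RdF}.

\begin{lemma}\label{L5}
If $|E|<\infty$, there is a function $\phi$ such that $\I_E\le\phi\le1$, $\|\phi\|_2^2\le4|E|$ and $\|T\phi\|_\infty\le C$.
\end{lemma}
\begin{proof}
Let $A=2\|T^*\|_{L^2\to L^2}$. The map $\phi\mapsto\min(1,\I_E+A^{-1}T^*\phi)$ is a contraction of real $L^2$. Its fixed point satisfies the first two conditions. The set $V=\{T^*\phi>A\}$ is open and of finite measure, and $\phi=1$ on $V$. For $x\in V$ let $x'$ be a nearest point outside $V$, and $r=|x-x'|$. Since $\Omega$ has mean zero, $Tf(x)=T_rf(x)$ for $f=\phi$. Therefore $|T\phi(x)|\le|T_r\phi(x')|+C\le A+C$.
\end{proof}

For the rest of this section $d\ge2$. The function $\operatorname{Im}m$ is odd and the sphere is connected, so we can fix unit vectors $\zeta,\xi$ with
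\begin{equation}\label{dir}
m(\pm\zeta)=a\in\R,\qquad m(\pm\xi)\ne a .
\end{equation}
Put $Sf=Tf-af$. This operator maps real functions to real functions. We call a function $b$ \emph{$L$-adapted} to a cube $Q$ if it vanishes outside $3Q$, $|b|\le L$, and its Lipschitz constant is at most $L/\ell(Q)$.

\begin{lemma}\label{L6}
Given $L,\ep>0$, there are $N,\eta>0$ with the following property. Let $b$ be $L$-adapted to $Q$, and let $(u,v)$ be a pair of one of two types:
\begin{enumerate}
\item[(a)] $u=be^{i\nu\cdot x}$, $v=(m(\nu)-a)u$, where $|\nu|\ell(Q)\ge N$;
\item[(b)] $u=b\phi$, $v=bS\phi$, where $\phi$ is Lipschitz, $|\phi|\le1$, $\|\phi\|_2^2\le\eta|Q|$.
\end{enumerate}
Then there is a Lipschitz function $h$, vanishing outside $3Q$, such that
\[
|h-u|+|Sh-v|\le\ep\,\omega_Q .
\]
\end{lemma}
\begin{proof}
We may assume that $Q$ is the unit cube centered at $0$. The symbol $o(1)$ refers to $N\to\infty$, $\eta\to0$, uniformly for fixed $L$.

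First we show that $Su-v=o(1)$ on $5Q$. In case (b), H\"older's inequality gives
\[
|Su-v|(x)\le CL\int\frac{\min(|z|,1)}{|z|^d}|\phi(x-z)|\,dz\le CL\|\phi\|_{2d}=o(1).
\]
In case (a), take a radial $\theta\in C_c^\infty$ equal to $1$ on $8Q$. For $x\in5Q$,
\[
e^{-i\nu\cdot x}Tu(x)=\int K(z)\theta(z)\big(b(x-z)-b(x)\big)e^{-i\nu\cdot z}dz+b(x)\widehat{K\theta}(\nu).
\]
The functions multiplying $e^{-i\nu\cdot z}$ form a precompact subset of $L^1$. So the integral is $o(1)$ by the Riemann--Lebesgue lemma. Also $\widehat{K\theta}$ is the convolution of $m$ with a Schwartz function of integral $1$, whence $\widehat{K\theta}(\nu)=m(\nu)+o(1)$.

Next, $\int uk=o(1)$ uniformly over all $k$ that are bounded by $1$ and $1$-Lipschitz on $3Q$. This follows by integration by parts in case (a) and by the Cauchy--Schwarz inequality in case (b). Put $h=u-\beta\int u$, with a fixed smooth $\beta$ of integral $1$ supported in $Q$. Then $|h-u|+|Sh-v|=o(1)$ on $5Q$. Outside $5Q$ we have $h=u=v=0$ and
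\[
Sh(x)=\int_{3Q}\big(K(x-y)-K(x)\big)h(y)\,dy=o(1)|x|^{-d-1},
\]
because the functions $y\mapsto|x|^{d+1}(K(x-y)-K(x))$ are uniformly bounded and uniformly Lipschitz on $3Q$.
\end{proof}

Call a finite family of dyadic cubes \emph{thin} if it satisfies \eqref{thin}. For $0<\eta<1$ write $\cQ\succ_\eta\cP$ if $\cQ$ covers $9\cP$ and $|9Q\cap9\cP|\le\eta|Q|$ for all $Q\in\cQ$. In that case, for $Q\in\cQ$ and $P\in\cP$,
\begin{equation}\label{sep}
3P\cap3Q\ne\varnothing\quad\Longrightarrow\quad \ell(P)\le\ell(Q)/2\ \text{ and }\ 9P\subset9Q,
\end{equation}
since $\ell(P)\ge\ell(Q)$ would give $Q\subset9P$.

Suppose that all cubes have side at least $\tau'$. A function is \emph{$L$-regular} on $\cQ$ if its Lipschitz constant is at most $L/\tau'$ on $\R^d$ and at most $L/\ell(Q)$ on $3Q$ for each $Q\in\cQ$. If $\cQ\succ_\eta\cP$, such a function is also $L$-regular on $\cP$, because each $3P$ is covered by cubes of $\cQ$ larger than $P$.

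The following lemma is the main step. Its constants depend neither on $\tau'$ nor on the families.

\begin{lemma}\label{L7}
Given $L\ge1$ and $\ep>0$, there are $L'\ge1$ and $\eta\in(0,1)$ with the following property. Let $\cQ_1\succ_\eta\cQ_2\succ_\eta\cQ_3\succ_\eta\cQ_4$ be thin families of cubes of side at least $\tau'$. Let $g:\R^d\to\mathbb C$ and $\delta:\R^d\to[0,1]$ be $L$-regular on $\cQ_1$, with $|g|\ge1$. Then there are continuous functions $h,u$ vanishing outside $3\cQ_1$, and a function $g'$ that is $L'$-regular on $\cQ_4$, such that
\begin{gather}
|h-u|+|Sh-(g'-g)|\le\ep,\label{r1}\\
|u|+|g'-g|\le C\delta,\qquad u=0\ \text{ on }3\cQ_4,\label{r2}\\
|g'|^2\ge|g|^2+\tfrac12\delta^2\,\I_{\bigcup\cQ_1}.\label{r3}
\end{gather}
\end{lemma}
\begin{proof}
Order a thin family $\cQ$ by decreasing size, breaking ties arbitrarily. By \eqref{thin} the cubes $3Q$ have bounded overlap, and each $Q$ has at most $C$ predecessors $Q'$ with $3Q'\cap3Q\neq\varnothing$. So we can choose successively powers of two $\lambda_Q\in[1/\ell(Q),C/\ell(Q)]$ with $\lambda_Q\ne\lambda_{Q'}$ for all these predecessors. Take $C$-adapted functions $\chi_Q$ with $\I_Q\le\chi_Q\le1$, and put
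\[
\psi_Q=\sin\frac{\pi\chi_Q}2\prod_{Q'\text{ before }Q}\cos\frac{\pi\chi_{Q'}}2,\qquad
\mu=\sum_Q\psi_Q^2=1-\prod_Q\cos^2\frac{\pi\chi_Q}2 .
\]
Then $\psi_Q$ is $C$-adapted to $Q$, $0\le\mu\le1$, and $\mu=1$ on $\bigcup\cQ$. For a unit vector $\theta$ and $N\ge1$ let
\[
\sigma(x)=\sqrt2\sum_Q\psi_Q(x)\cos(N\lambda_Q\,\theta\cdot x).
\]
Both $\sigma$ and $\sigma^2-\mu$ are \emph{waves}. By this we mean sums to which each $Q$ contributes at most $C$ terms $be^{i\nu\cdot x}$, where $b$ is $C$-adapted to $Q$, $\nu\in\R\theta$ and $N/2\le|\nu|\ell(Q)\le CN$. For $\sigma^2-\mu$ this is seen by assigning each cross term to the later of its two cubes. A wave is bounded by $C$. By \eqref{sep} it is $CN$-regular on $\cP$ whenever $\cQ\succ_\eta\cP$.

Call a pair $(u,v)$ \emph{realizable} if $|h-u|+|Sh-v|\le\ep/3$ for some Lipschitz $h$ vanishing outside $3\cQ_1$. We build three realizable pairs. Each is a sum of pairs from Lemma \ref{L6}, at most $C$ for each cube of a thin family, so that the errors can be summed by \eqref{thin}.

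\emph{Step 1: increasing $|g|$.} Let $\sigma_1,\mu_1$ correspond to $\cQ_1$, $\theta=\xi$ and $N=N_1$. Put $Y=\sigma_1$ and $Z=(\mu_1-\sigma_1^2)/2$. Let $Y_0,Z_0$ be obtained from these waves by dividing each term by $m(\nu)-a$; see \eqref{dir}. They are real waves, since the terms come in conjugate pairs. Define
\[
p=g+\frac g{|g|}\Big(i\delta Y+\frac{\delta^2Z}{|g|}\Big),\qquad
w_1=\frac g{|g|}\Big(i\delta Y_0+\frac{\delta^2Z_0}{|g|}\Big).
\]
The coefficients $\delta g/|g|$ and $\delta^2g/|g|^2$ are bounded by $1$ and $CL$-regular on $\cQ_1$. By Lemma \ref{L6}(a), the pair $(w_1,p-g)$ is realizable for a large $N_1=N_1(L,\ep)$. Moreover,
\begin{equation}\label{gain}
|p|^2=\Big(|g|+\frac{\delta^2Z}{|g|}\Big)^2+\delta^2Y^2\ge|g|^2+\delta^2\mu_1 .
\end{equation}

\emph{Step 2: making the increment nearly perpendicular to $p$.} Direct computation gives $\operatorname{Re}(w_1\bar p)=\delta^2\rho$, where
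\[
\rho=YY_0+Z_0\big(1+\delta^2Z/|g|^2\big),\qquad|\rho|\le C .
\]
Hence $w_1=(\alpha+i\beta)p/|p|$, with $\alpha=\delta^2\rho/|p|$ and a real $\beta$, $|\beta|\le C\delta$. Let $\sigma_2,\mu_2$ correspond to $\cQ_2$, $\theta=\zeta$ and $N=N_2$. Fix $A\ge1$, depending only on $d$ and $\Omega$, such that $\rho^2\sigma_2^2\le A^2/2$. Put
\[
\gamma=\frac{\delta\rho}{A|p|},\qquad
w_2=\frac p{|p|}\Big((iA\delta+\beta\gamma)\sigma_2+\alpha(\sigma_2^2-\mu_2)\Big).
\]
The coefficients of the two waves in $w_2$ are bounded and regular on $\cQ_2$, with constants depending only on $L$ and $N_1$. As $m(\pm\zeta)=a$, Lemma \ref{L6}(a) shows that $(w_2,0)$ is realizable for a large $N_2=N_2(L,\ep)$.

Let $w=w_1+w_2$, so that $|w|\le C\delta$. On $\bigcup\cQ_2$ we have $\mu_1=\mu_2=1$. Since $\alpha=A\delta\gamma$, on this set
\[
w=\frac p{|p|}\,(\beta+A\delta\sigma_2)(i+\gamma\sigma_2).
\]
The factor $\beta+A\delta\sigma_2$ is real. So on $\bigcup\cQ_2$, for \emph{every} real $t$,
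\begin{equation}\label{line}
|p+tw|^2\ge\frac{|p|^2}{1+\gamma^2\sigma_2^2}\ge|p|^2-\frac{\delta^2}2\ge|g|^2+\frac{\delta^2}2 .
\end{equation}

\emph{Step 3: removing $w$ near $\cQ_4$.} For $Q\in\cQ_3$ apply Lemma \ref{L5} to the set $9Q\cap9\cQ_4$. Convolve the resulting function with a standard mollifier of radius $\tau'/2$, and call the result $\phi_Q$. Then
\[
0\le\phi_Q\le1,\quad\|\phi_Q\|_2^2\le4\eta|Q|,\quad|S\phi_Q|\le C,\quad|\nabla S\phi_Q|\le C/\tau'.
\]
If $P\in\cQ_4$ and $3P$ meets $3Q$, then $\phi_Q=1$ on $7P$ by \eqref{sep}. It follows that $|\nabla S\phi_Q|\le C/\ell(P)$ on $3P$: subtract from $\phi_Q$ a smooth bump of scale $\ell(P)$ equal to $1$ on $5P$, and use the smoothness of $K$ for the remainder. With the functions $\psi_Q$ of the family $\cQ_3$, put
\[
u=w-w\sum_{Q\in\cQ_3}\psi_Q^2\phi_Q,\qquad g'=p-w\sum_{Q\in\cQ_3}\psi_Q^2S\phi_Q .
\]
The function $w$ is regular on $\cQ_3$ with a constant depending only on $L,N_1,N_2$. By Lemma \ref{L6}(b), the pair $(u-w,g'-p)$ is realizable for a small $\eta=\eta(L,\ep)$. The gradient bounds show that $g'$ is $L'$-regular on $\cQ_4$ for some $L'=L'(L,\ep)$.

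Adding the three pairs gives \eqref{r1}. We have $\sum\psi_Q^2\phi_Q=1$ on $3\cQ_4$, and \eqref{r2} follows. Finally, $\sum\psi_Q^2S\phi_Q$ is real and vanishes outside $\bigcup\cQ_2$. So \eqref{r3} follows from \eqref{line} on $\bigcup\cQ_2$, and from \eqref{gain} elsewhere.
\end{proof}

\section{Proofs of the main theorems}
For $f\in L^1$ the function $T_\ep f(x)$ is continuous in $(x,\ep)$ and bounded by $C\ep^{-d}\|f\|_1$. Hence $\{T^*f=\infty\}$ is a $G_\delta$ set contained in the divergence set
\[
\bigcup_k\bigcap_n\bigcup_{\ep,\ep'<1/n}\{x:\,|T_\ep f(x)-T_{\ep'}f(x)|>1/k\},
\]
which is a null $G_{\delta\sigma}$ set. This proves (ii)$\Rightarrow$(i) in Theorem \ref{T1} and the necessity in Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}]
It remains to prove (i)$\Rightarrow$(iii). Put $e_0=U$ and write $D=\bigcup_{k\ge1}e_k$ with null $G_\delta$ sets $e_k$. Let $\Phi_k$ be given by Lemma \ref{L2} for $e_k$, and set
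\[
b=\Phi_0+\sum_{k\ge1}3^{-k}\sin\Phi_k\in\mathrm{VMO}.
\]
Consider the means $b_I$ over $I=(x-\ep,x+\ep)$ as $\ep\to0$. If $x\notin D$, then $x$ is a Lebesgue point of every term, and $b_I$ converges. If $x\in U$, then $b_I\to+\infty$ by the lower semicontinuity of $\Phi_0$.

Let $x\in D\setminus U$. Then $b_I$ stays bounded. Take the least $k$ with $x\in e_k$. The means of the earlier terms converge. The mean $(\Phi_k)_I$ is continuous in $\ep$ and tends to $\infty$, and $(\sin\Phi_k)_I=\sin((\Phi_k)_I)+o(1)$ because $\Phi_k\in\mathrm{VMO}$. Therefore
\[
\limsup b_I-\liminf b_I\ge2\cdot3^{-k}-2\sum_{j>k}3^{-j}>0 .
\]

By Sarason's theorem (\cite{Sar}; \cite{Gar}, Theorem VI.5.1), a real function in $\mathrm{VMO}(\R)$ can be written as
\[
b(x)=u(x)+\frac1\pi\,\mathrm{p.v.}\!\int\Big(\frac1{x-t}+\frac t{1+t^2}\Big)v(t)\,dt\quad\text{a.e.},
\]
with $u,v$ real, bounded and uniformly continuous. Put $f(t)=v(t)/(1+t^2)$, so that $f\in C_0\cap L^1$. The identity
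\[
\frac{1+x^2}{(x-t)(1+t^2)}=\frac1{x-t}+\frac{t+x}{1+t^2}
\]
shows that $Hf(x)=b(x)/(1+x^2)+q(x)$ a.e., with $q$ continuous. Now Lemma \ref{L1} gives, at every $x$,
\[
H_\ep f(x)=\frac{b_I}{1+x^2}+q(x)+o(1).
\]
So $f$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The case $d=1$ is contained in Theorem \ref{T1}. Let $d\ge2$, let $e$ be a null $G_\delta$ set, and take $\Phi$ from Lemma \ref{L2}. The $n$-Lipschitz functions $\Gamma_n(x)=\inf_y(\Phi(y)+n|x-y|)$ increase to $\Phi$ pointwise.

We first fix the constants. Split the positive integers into consecutive blocks $J_n$ of length $4^n$, $n\ge1$. Put $L_1=1$. For $j\in J_n$ let $L_{j+1}$ and $\eta_j$ be the numbers given by Lemma \ref{L7} for $L=L_j+n$ and $\ep=2^{-j}$. Let $\bar\eta_n=\min_{j\in J_n}\eta_j$ and $k_n=3\cdot4^n+1$. Take $\tau_n$ and $F_n$ from Lemma \ref{L3}, with $2\kappa_n=(\bar\eta_n/C_0)^{k_n}$.

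For each $n$ apply Lemma \ref{L4} $k_n$ times with $\eta=\bar\eta_n$: first to $F_n$, and then to the set $9\cQ$ of the family just obtained. This gives thin families
\[
\cQ^n_1\succ_{\bar\eta_n}\cQ^n_2\succ_{\bar\eta_n}\dots\succ_{\bar\eta_n}\cQ^n_{k_n}
\]
of cubes with sides in $[\tau_{n+1},\tau_n]$. Each of them covers $F_n$, and $|9\cQ_1^n|\le1$.

Start with $g_1=1$. If $j$ is the $i$-th element of $J_n$, apply Lemma \ref{L7} to the families $\cQ^n_{3i-2},\dots,\cQ^n_{3i+1}$, with $\tau'=\tau_{n+1}$, $g=g_j$ and
\[
\delta=\delta_j=2^{-n}\min\big(1,(\Gamma_n-|g_j|)_+\big).
\]
Call the resulting functions $h_j$, $u_j$ and $g_{j+1}$. This is legitimate, because $g_j$ is $L_j$-regular on $\cQ^n_{3i-2}$, and hence $\delta_j$ is $(L_j+n)$-regular there. For $i>1$ the regularity of $g_j$ is given by the previous step. For $i=1$ it holds because $g_j$ is $L_j/\tau_n$-Lipschitz on $\R^d$ and the new cubes have side at most $\tau_n$.

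The function $u_j$ vanishes outside $3\cQ^n_{3i-2}\setminus3\cQ^n_{3i+1}$, and for fixed $n$ these sets are disjoint. So by \eqref{r1} and \eqref{r2}, the function $f_n=\sum_{j\in J_n}h_j$ satisfies
\[
\|f_n\|_\infty\le C2^{-n}+\sum_{j\in J_n}2^{-j}.
\]
It is continuous and vanishes outside a bounded set of measure at most $1$. Hence $f=\sum f_n$ converges uniformly, in $L^1$ and in $L^2$, and $f\in C_0\cap L^1$.

By \eqref{r3}, the continuous functions $|g_j|$ increase to a lower semicontinuous function $G$. By \eqref{r2}, $g_{j+1}$ differs from $g_j$ by at most $C$, and only where $|g_j|<\Phi$. Thus $G\le\Phi+C$.

We claim that $G=\infty$ on $e$. If $x\in e$ and $G(x)<\infty$, then $\delta_j(x)=2^{-n}$ for $j\in J_n$ and all large $n$. For each such $n$ with $x\in F_n$, the block $J_n$ increases $|g_j(x)|^2$ by at least $4^n\cdot4^{-n}/2=1/2$. There are infinitely many such $n$, a contradiction.

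Summing \eqref{r1} gives $|1+S(f_1+\dots+f_n)-g_{j+1}|\le1$ for $j=\max J_n$. Passing to an a.e.\ convergent subsequence, we get $\big||Sf|-G\big|\le2$ a.e. Since $Tf-Sf$ is bounded, Lemma \ref{L1} yields
\[
|T_\ep f(x)|=G_{B(x,\ep)}+O(1)
\]
uniformly in $x$ and $\ep$. For $x\in e$ the right side tends to $\infty$ as $\ep\to0$, by lower semicontinuity. For $x\notin e$ it is bounded, because $G\le\Phi+C$ and $x$ is a Lebesgue point of $\Phi\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\Pi=\zeta^\perp$, with $\zeta$ from \eqref{dir}. After a rotation, $\Pi=\{(x',0)\}$. Let $f$ be real and Borel, with $|f|\le1$. Fix a real $\varphi\in C_c^\infty$ of integral $1$, write $\varphi_t=t^{-d}\varphi(\cdot/t)$, and put $v_t=\varphi_t*Sf$. Then
\[
v_{t/2}-v_t=k_t*f,\qquad k=S(\varphi_{1/2}-\varphi),\qquad|k(y)|\le C(1+|y|)^{-d-1}.
\]
By \eqref{dir}, $\hat k$ vanishes on the line $\R\zeta$, so $\int k(y',y_d)\,dy'=0$ for all $y_d$. For a cube $I\subset\Pi$, with $(d-1)$-dimensional measure $|I|$, this gives
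\begin{align*}
\Big|\int_Ik_t*f\Big|&=\Big|\int k(y)\int_I\big(f(x'-ty',-ty_d)-f(x',-ty_d)\big)\,dx'\,dy\Big|\\
&\le C|I|\int|k(y)|\min\Big(1,\frac{t|y|}{\ell(I)}\Big)dy\le C|I|\Big(\frac t{\ell(I)}\Big)^{1/2}.
\end{align*}
So for dyadic $I$ the real number $\nu(I)=\lim_j(v_{2^{-j}})_I$ exists, and it differs from $(v_{\ell(I)})_I$ by at most $C$. By Lemma \ref{L1},
\begin{equation}\label{mart}
|\nu(I)-T_\ep f(x)|\le C\qquad\text{for }x\in\bar I,\quad\ell(I)/2\le\ep\le\ell(I).
\end{equation}
The number $\nu(I)$ is the mean of the values of $\nu$ on the children of $I$, and by \eqref{mart} it differs from each of them by at most $C$. In other words, $\nu$ is a real Bloch martingale, and we finish with the usual argument for these (cf.\ \cite{Mak}). Start from any dyadic cube. Pass from $I$ to a child with $\nu\le\nu(I)$ if $\nu(I)\ge0$, and to a child with $\nu\ge\nu(I)$ otherwise. Along this sequence $\nu$ stays bounded. By \eqref{mart}, $T^*f$ is finite at the common point of the closures of these cubes.
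\end{proof}

\section{The Kahane--Katznelson theorem for the Walsh system}
Let $r_j$, $j\ge0$, be the right-continuous Rademacher functions on $[0,1)$. Let $w_n$ be the Walsh--Paley functions, and $S_nf$ the sum of the first $n$ terms of the Walsh--Fourier series of $f$. Denote by $E_j=S_{2^j}$ the averaging over dyadic intervals of length $2^{-j}$, and put
\[
\Delta_j=E_{j+1}-E_j,\qquad\Lambda=\sum_{j\text{ even}}\Delta_j .
\]
We have $k<n$ exactly when the highest binary digit in which $k$ and $n$ differ equals $1$ in $n$. Hence, if $p=E_lp$ and $n$ is the sum of $2^j$ over even $j<l$, then
\begin{equation}\label{pal}
S_n(w_np)=w_n\Lambda p .
\end{equation}
Note also that $\Lambda p$ is constant on every dyadic interval on which $p$ is constant.

\begin{lemma}\label{L8}
Let $N\ge1$ be an integer and $F$ a finite union of dyadic intervals with $|F|\le32^{-N}$. There are complex Walsh polynomials $p^+,p^-$ such that $|p^\pm|\le4$ and $|\Lambda p^+|^2+|\Lambda p^-|^2\ge N$ on $F$.
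\end{lemma}
\begin{proof}
We use only dyadic intervals whose length is a power of $4$. Let $\mathcal G_0=\{[0,1)\}$. For $1\le j\le N$ let $\mathcal G_j$ be the finite family of maximal intervals $I$ with $|F\cap I|\ge32^{j-N}|I|$. Their unions $G_j$ decrease and contain $F$.

Let $j<N$ and $I\in\mathcal G_j$, $|I|=4^{-k}$. Then $|F\cap I|\le4\cdot32^{j-N}|I|$, and so $|G_{j+1}\cap I|\le|I|/8$. Define
\[
h_I^\pm=(r_{2k}\pm r_{2k+1})\sum_J\frac{|J|}{|J\setminus G_{j+1}|}\,\I_{J\setminus G_{j+1}},
\]
where $J$ runs over the four quarters of $I$. These functions are real, bounded by $4$, and vanish outside $I\setminus G_{j+1}$. They have the same means on the quarters as $r_{2k}\pm r_{2k+1}$. So they have integral zero, and $\Lambda h_I^\pm$ vanishes outside $I$. On each quarter one of the two functions vanishes identically, and for that one $\Lambda h_I^\pm=r_{2k}$ there. Thus
\begin{equation}\label{two}
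|\Lambda h_I^+|^2+|\Lambda h_I^-|^2\ge1\quad\text{on }I .
\end{equation}

Put $p_0^\pm=0$ and $p_{j+1}^\pm=p_j^\pm+\sum_{I\in\mathcal G_j}c_I^\pm h_I^\pm$, with $c_I^\pm$ chosen as follows. Since $p_j^\pm=0$ on $G_j$, the function $\Lambda p_j^\pm$ is constant on $I\in\mathcal G_j$. Let $c_I^\pm$ be a complex number of modulus $1$ perpendicular to this constant. Then
\[
|\Lambda p_{j+1}^\pm|^2=|\Lambda p_j^\pm|^2+|\Lambda h_I^\pm|^2\quad\text{on }I .
\]
By \eqref{two}, the polynomials $p^\pm=p_N^\pm$ satisfy the lower bound on $F$. They are bounded by $4$ because the sets $I\setminus G_{j+1}$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
As in the proof of Lemma \ref{L3}, choose finite unions $F_s$ of dyadic intervals with $|F_s|\le32^{-16^s}$ and $e\subset\limsup F_s$. Apply Lemma \ref{L8} to $F_s$ with $N=16^s$, and list the real and imaginary parts of all the polynomials $2^{-s}p^\pm$ in one sequence. We get real Walsh polynomials $p_k$ with
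\[
\sum_k\|p_k\|_\infty<\infty,\qquad\limsup_k|\Lambda p_k(x)|=\infty\quad(x\in e).
\]
Choose $l_k$ with $p_k=E_{l_k}p_k$, and let $n_k<2^{l_k}$ be the corresponding index in \eqref{pal}. For strictly increasing integers $m_k\ge l_k$, put
\[
q_k(x)=w_{n_k}(x)p_k(x)\sin(2^{m_k+1}\pi x),\qquad f=\sum_kq_k .
\]
The sine vanishes at $0$, at $1$ and at all jumps of $w_{n_k}p_k$. So $f$ extends to a continuous $1$-periodic function. Furthermore,
\[
E_{m_k}q_k=0,\qquad\Delta_{m_k}q_k=\frac2\pi\,r_{m_k}w_{n_k}p_k .
\]
Let $B_k=S_{2^{m_k}+n_k}-S_{2^{m_k}}$. These relations give $B_kq_i=0$ for $i>k$. Together with \eqref{pal} they also give $|B_kq_k|=\frac2\pi|\Lambda p_k|$.

The sum $B_k(q_1+\dots+q_{k-1})$ has $n_k$ terms, and $n_k$ does not depend on $m_k$. Walsh--Fourier coefficients tend to zero, so the $m_k$ can be chosen successively to make this sum at most $1$ in modulus. Then
\[
|B_kf|\ge\frac2\pi|\Lambda p_k|-1,
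\]
and the sequence $S_nf(x)$ is unbounded for every $x\in e$.
\end{proof}

\end{document}
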